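\documentclass[11pt, a4paper]{amsart}
\usepackage{mathpazo}
\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{amssymb, amsmath}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\hbc}{\mathrm{H}_\mathrm{cb}}
\newcommand{\hb}{\mathrm{H}_\mathrm{b}}
\newcommand{\ol}{\overline}
\newcommand{\potimes}{\mathbin{\widehat\otimes}}
\newcommand{\cp}{\mathbin{\smallsmile}}
\newcommand{\cpm}{\mathbin{\smallsmile_\mu}}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof for the cup product of Brooks classes]{A short proof that cup products\\ of Brooks classes vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bucher and Monod that the universal Brooks class of a tree has square zero, so that any two Brooks classes of a free group have trivial cup product. The vanishing is a property of the coefficient module: of the two cocycles, we use only that they are bounded and equivariant.
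\end{abstract}

\maketitle

\section{Introduction}
The real bounded cohomology of a non-abelian free group $F$ is infinite-dimensional in degrees two~\cite{Brooks, Mitsumatsu} and three~\cite{Soma}, but to our knowledge no non-zero class has been found in any higher degree. In degree four, the first candidates are products of classes of degree two.

\medskip

The best known such classes come from \textbf{Brooks quasimorphisms}. Fix a basis of $F$ and a non-empty reduced word $w$. For $g\in F$, let $f_w(g)$ be the number of copies of $w$ in the reduced word $g$ minus the number of copies of $w\inv$, overlaps being allowed. The coboundary of $(x_0,x_1)\mapsto f_w(x_0\inv x_1)$ is bounded and represents a class $\beta_w\in\hb^2(F,\RR)$.

\begin{thm}[Bucher--Monod~\cite{BM}]\label{thm:free}
For all $w$ and $w'$, we have $\beta_w\cp\beta_{w'}=0$ in $\hb^4(F,\RR)$.
\end{thm}

For words without self-overlap, this was proved independently by Heuer~\cite{Heuer}.

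\smallskip

This note proves the theorem by a change of coefficients. If we record \emph{where} the copies of $w$ occur instead of only counting them, then $\beta_w$ lifts to a class with values in $\ell^1(F)$. Multiplying $\beta_w$ by a real class therefore amounts to pairing this lift with the image of that class in $\hb^*(F,\ell^\infty(F))$. In positive degree, that image is zero.

\medskip

The same reasoning yields the stronger, universal statement from which Theorem~\ref{thm:free} is deduced in~\cite{BM}. Let $T$ be a tree with vertex set $V$, and let $P$ be the set of \textbf{paths}, that is, of oriented geodesic segments $p$ of length $|p|\geq 1$. We write $o(p)$ for the initial vertex of $p$ and $\ol p$ for the reversed path. The (completed) \textbf{path module} is the Banach space
$$\PP=\Big\{u\colon P\to\RR \ :\ u(\ol p)=-u(p) \text{ for all $p$},\quad \|u\|=\sum_{p\in P}\frac{|u(p)|}{|p|!}<\infty\Big\}.$$
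For $x_0,x_1\in V$, let $\teta(x_0,x_1)\in\PP$ take the value $1$ on the sub-paths of $[x_0,x_1]$, the value $-1$ on their reverses, and $0$ elsewhere. The \textbf{universal cocycle} $\omega=d\teta\colon V^3\to\PP$ is $\Aut(T)$-equivariant and bounded (see the preliminaries). We denote by $\potimes$ the projective tensor product.

\begin{thm}[Bucher--Monod~\cite{BM}]\label{thm:univ}
For every locally finite tree $T$, we have $[\omega]\cp[\omega]=0$ in $\hbc^4\big(\Aut(T),\PP\potimes\PP\big)$.
\end{thm}

We shall see that the only relevant feature of $\omega$ is the module in which it takes its values.

\begin{thm}\label{thm:main}
Let $G$ be a group of automorphisms of a tree $T$ and let $E$ be an isometric Banach $G$-module. Let $\alpha\colon V^{m+1}\to\PP$ and $\gamma\colon V^{n+1}\to E$ be bounded equivariant cocycles, where $m\geq 0$ and $n\geq 1$.

Then $\alpha\cp\gamma=dB$ for an equivariant map $B\colon V^{m+n}\to\PP\potimes E$ with $\|B\|_\infty\leq\|\alpha\|_\infty\|\gamma\|_\infty$.
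\end{thm}

Theorem~\ref{thm:univ} is the case $G=\Aut(T)$ and $\alpha=\gamma=\omega$. For Theorem~\ref{thm:free}, let $G=F$ act on its Cayley tree, so that $V=F$, and let $\lambda_w(u)$ be the sum of the values of $u\in\PP$ on the paths labelled by $w$. This is an $F$-invariant linear form of norm at most $|w|!$, and $\lambda_w(\teta(x_0,x_1))=f_w(x_0\inv x_1)$. Hence $\lambda_w\circ\omega$ represents $\beta_w$. If we take $\alpha=\omega$ and $E=\RR$ in Theorem~\ref{thm:main}, then $\lambda_w\circ B$ is a bounded invariant primitive of $(\lambda_w\circ\omega)\cp\gamma$. Thus $\beta_w$ annihilates $\beta_{w'}$, and indeed every real class of positive degree, a fact due to Amontova and Bucher~\cite[Theorem~A(b)]{AB}.

\medskip

Let us compare with the earlier proofs. The one in~\cite{BM} passes to the resolution by aligned chains of~\cite{BMtree}, where a primitive is checked case by case and then estimated. Amontova and Bucher also use aligned chains. They correct the unbounded primitive $f_w\cp\gamma$ by the coboundary of a second unbounded cochain, and show that enough terms cancel. Br\"uck, Fournier-Facio and L\"oh~\cite{BFL} and Hofmann~\cite{Hofmann} dispense with aligned chains and treat more general spaces, but keep the correction and the cancellation argument. These three papers work with real coefficients. The proof below needs no special resolution, no distinction of cases and no correction term. The geometry of the tree serves only to see that $\omega$ is bounded, which is already required to state Theorem~\ref{thm:univ}.

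The closest antecedent of our argument concerns a different theorem. To show that bounded volume classes of manifolds annihilate cup products, Bucher and Frigerio~\cite[\S4]{BF} split the volume cocycle into a summable family of cocycles, indexed by the translates of a fundamental domain, and multiply each of them by a cone over the other factor. Written out on cochains, our primitive is theirs with paths in place of these translates. Moreover, cones based at the endpoints of paths already occur in the correction terms of~\cite{AB, BFL, Hofmann}. We claim neither device as new. What we add is the observation that the path module itself provides the required splitting, for all cocycles at once (Lemma~\ref{lem:pairing}), and that Theorem~\ref{thm:univ} needs nothing more.

\section{Preliminaries}
An $n$-\textbf{cochain} is a map from $V^{n+1}$ to a Banach space, and $d$ is the homogeneous coboundary, $d\alpha(x_0,x_1,\ldots)=\sum_i(-1)^i\alpha(\ldots,\widehat{x_i},\ldots)$. Given a bilinear map $\mu$ on the coefficients, the \textbf{cup product} of an $m$-cochain $\alpha$ and an $n$-cochain $\gamma$ is
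$$(\alpha\cpm\gamma)(x_0,\ldots,x_{m+n})=\mu\big(\alpha(x_0,\ldots,x_m),\gamma(x_m,\ldots,x_{m+n})\big).$$
We omit $\mu$ when it is the tensor product. For any $\mu$, we have the Leibniz rule
\begin{equation}\label{eq:leibniz}
d(\alpha\cpm\gamma)=d\alpha\cpm\gamma+(-1)^m\,\alpha\cpm d\gamma.
\end{equation}

Fix a vertex $v$. A bounded equivariant cochain $\alpha$ determines the bounded equivariant map $(g_0,\ldots,g_m)\mapsto\alpha(g_0v,\ldots,g_mv)$ on $\Aut(T)^{m+1}$, which is continuous because vertex stabilizers are open. This operation commutes with $d$ and with cup products. It is the way in which $\omega$ defines a class in $\hbc^2$, and it shows that a bounded equivariant primitive on vertices suffices for Theorem~\ref{thm:univ}.

\medskip

For completeness, we include the estimate of~\cite{BM} for $\omega$. Let $c$ be the median of three vertices $x_0,x_1,x_2$. For $i\neq j$, cutting $[x_i,x_j]$ at $c$ gives
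$$\teta(x_i,x_j)=\teta(x_i,c)+\teta(c,x_j)+r_{ij},$$
where $r_{ij}$ is $\pm1$ on those sub-paths of $[x_i,x_j]$ and of $[x_j,x_i]$ that have $c$ as an interior vertex, and $0$ elsewhere. At most $2(k-1)$ of them have length $k$, so $\|r_{ij}\|\leq 2\sum_{k\geq1}(k-1)/k!=2$. Since $\teta$ is antisymmetric,
$$\omega(x_0,x_1,x_2)=\teta(x_0,x_1)+\teta(x_1,x_2)+\teta(x_2,x_0)=r_{01}+r_{12}+r_{20},$$
and therefore $\|\omega\|_\infty\leq 6$.

\section{Enlarging the coefficients}
We keep the notation of Theorem~\ref{thm:main}. Let $G$ act on $\ell^\infty(V,E)$ by $(gf)(y)=g\big(f(g\inv y)\big)$, and identify $E$ with the submodule of constant functions. In the larger module, $\gamma$ becomes a coboundary by the classical cone construction.

\begin{lem}\label{lem:cone}
There is an equivariant map $h\colon V^n\to\ell^\infty(V,E)$ with $dh=\gamma$ and $\|h\|_\infty=\|\gamma\|_\infty$.
\end{lem}

\begin{proof}
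Set $h(x_1,\ldots,x_n)(y)=\gamma(y,x_1,\ldots,x_n)$. This map inherits its equivariance and its norm from $\gamma$, and
$$\gamma(x_0,\ldots,x_n)-dh(x_0,\ldots,x_n)(y)=d\gamma(y,x_0,\ldots,x_n)=0$$
for every $y\in V$.
\end{proof}

On the other hand, the larger module can still be paired with $\PP$, without enlarging the target.

\begin{lem}\label{lem:pairing}
The tensor product $\PP\times E\to\PP\potimes E$ extends to an equivariant bilinear map
$$\mu\colon\PP\times\ell^\infty(V,E)\longrightarrow\PP\potimes E$$
of norm at most one.
\end{lem}

\begin{proof}
For $p\in P$, let $e_p=\frac12(\delta_p-\delta_{\ol p})\in\PP$, so that $\|e_p\|=1/|p|!$. Define
$$\mu(u,f)=\sum_{p\in P}u(p)\,e_p\otimes f(o(p)).$$
The norms of the terms add up to at most $\|u\|\,\|f\|_\infty$, which gives both convergence and the bound. Equivariance follows from $ge_p=e_{gp}$ and $o(gp)=g\,o(p)$. Finally, $\sum_p u(p)e_p=u$ since $u(\ol p)=-u(p)$; hence $\mu(u,f)=u\otimes f$ when $f$ is constant.
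\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $B=(-1)^m\,\alpha\cpm h$. By the two lemmas, $B$ is equivariant and $\|B\|_\infty\leq\|\alpha\|_\infty\|\gamma\|_\infty$. Since $d\alpha=0$, the Leibniz rule~\eqref{eq:leibniz} gives
$$dB=\alpha\cpm dh=\alpha\cpm\gamma=\alpha\cp\gamma,$$
the last equality holding because $\gamma$ takes its values in $E$. This proves Theorem~\ref{thm:main}, and with it Theorems~\ref{thm:free} and~\ref{thm:univ}.\qed

\medskip
\noindent
\textbf{Remarks.}
(i)~The primitive that we obtain for $\omega\cp\omega$ is given on all of $V^4$ by the finite sum
$$B(x_0,x_1,x_2,x_3)=\sum_{p\in P}\omega(x_0,x_1,x_2)(p)\ e_p\otimes\omega(o(p),x_2,x_3).$$
The weights $1/k!$ can be replaced throughout by any $c_k>0$ with $\sum_k kc_k<\infty$.

\smallskip
\noindent
(ii)~For $\alpha=\omega$, the Leibniz rule also gives $B=\teta\cp\gamma+d(\teta\cpm h)$. The right hand side has the form of the corrected primitives of~\cite{AB, BFL, Hofmann}, so this identity accounts for the cancellations found there in the case of Brooks quasimorphisms.

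\end{document}
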